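\documentclass[envcountsame,envcountsect,runningheads,11pt]{llncs}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,url}

\newcommand{\dm}[1]{\langle#1\rangle}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\at}{\!:\!}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\Aut}{\mathbb{A}}
\newcommand{\Lab}{\mathit{Label}}
\newcommand{\Red}{\mathit{Red}}
\newcommand{\Full}{\mathit{Full}}
\newcommand{\Sug}{\mathit{Sug}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\rk}{\mathit{rank}}
\newcommand{\rl}[1]{\textup{(\textit{#1})}}
\newcommand{\CH}{$\mathcal{C}_{\mathrm{HPDL}}$}
\newcommand{\ET}{\textsc{ExpTime}}

\title{A Short Correctness Proof for ExpTime Tableaux with Global Caching for Hybrid PDL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Correctness Proof for Tableaux for Hybrid PDL}
\authorrunning{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
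We give a short proof that Nguyen's tableau calculus with global caching decides satisfiability of ABoxes in HPDL (Hybrid Propositional Dynamic Logic) in exponential time, in whatever order its rules are applied. Three rules of the 2017 text need local corrections, and we show that the theorem is false if any one of them is omitted. Soundness then follows from one invariant on the contents of nodes. Completeness follows from one truth lemma, for a model that is read directly off the final graph.
\end{abstract}

\section{Introduction}

Propositional dynamic logic (PDL)~\cite{FL79,HKT00} is a modal logic whose modalities are regular programs. It also serves as a description logic~\cite{Schild91}. Hybrid PDL (HPDL) adds nominals, which are formulas true at exactly one world. Satisfiability is \ET-complete for both logics~\cite{FL79,Pratt79,SV01}.

Pratt gave two optimal procedures for PDL. One eliminates Hintikka sets~\cite{Pratt79}, and the other grows an ``and-or'' graph from the input~\cite{Pratt80}. The second approach, in which equal nodes are shared, is now called global caching~\cite{GN13}. Nguyen and Sza{\l}as~\cite{NS09} extended it to ABoxes, and Gor\'e and Widmann~\cite{GW09} combined it with on-the-fly checking of eventualities.

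For HPDL, Kaminski, Schneider and Smolka~\cite{KSS11} gave an optimal elimination procedure, which starts from all Hintikka sets. The procedures of Kaminski and Smolka~\cite{KS14} and of Kritsimallis~\cite{Kri17} are driven by the input, but their time bounds are not optimal. Nguyen~\cite{Ng17} obtained both properties with a tableau calculus \CH. His main result (Theorem~3.3 and Corollary~3.4 there) says that every run takes at most exponential time and closes the root exactly when the input is unsatisfiable.

In this article, we give a simpler proof of that result. It cannot be proved exactly as printed: the rules of~\cite{Ng17} admit runs with wrong answers, in both directions. We therefore make three local corrections, each forced by a counterexample. The theorem keeps its full scope: all ABoxes, all orders of rule application, and the exponential bound. Our remarks concern the arXiv text; we have not compared it with the later journal version~\cite{Ng20}.

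For soundness, the argument in~\cite{Ng17} passes to a finitely branching model and computes a marking of the graph. We instead take any model and show that a node is never closed if its formulas are true and its reduced eventualities follow shortest witnesses. For completeness, \cite{Ng17} uses time stamps, realization sequences and saturation paths to assemble a model graph in a loop. We instead keep all surviving states, connect them whenever the box formulas allow it, and argue by induction on the definition of realizability. No result of~\cite{Ng17} is used.

The calculus, including the idea of closing a node relative to a complex state, is Nguyen's. The tools of our proof are also known. Ranking eventualities by shortest witnesses is a simple case of the signatures of Streett and Emerson~\cite{SE89}. The largest transition relation allowed by the box formulas is used in elimination procedures~\cite{Pratt79,KSS11}. Inductively defined fulfillment is used for CTL by Doczkal and Smolka~\cite{DS16}. Our contribution is the corrections and the reduction of the correctness proof to these tools.

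Section~\ref{sec:prel} fixes notation. Section~\ref{sec:calc} gives the calculus and states the theorem. Section~\ref{sec:ex} contains the counterexamples, Section~\ref{sec:proofs} the proofs, and Section~\ref{sec:conc} some final remarks.

\section{Preliminaries}\label{sec:prel}

\subsection{Hybrid Propositional Dynamic Logic}

Let $p,r$ range over propositions, $a,b,c$ over nominals and $\sigma$ over atomic programs. We work in negation normal form (NNF):
\[
\begin{array}{rcl}
\varphi &::=& \top \mid \bot \mid p \mid \lnot p \mid a \mid \lnot a \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid \dm{\alpha}\varphi \mid [\alpha]\varphi\\
\alpha &::=& \sigma \mid \varphi? \mid \alpha;\alpha \mid \alpha\cup\alpha \mid \alpha^*
\end{array}
\]
The \emph{complement} $\ovl{\varphi}$ is the NNF of $\lnot\varphi$. Atomic programs and tests $\varphi?$ are \emph{letters}, denoted by $\omega$. The other programs are \emph{compound}.

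A Kripke model $\mM$ has a non-empty set of \emph{worlds}. It interprets $p$ as a set of worlds, $a$ as a world $a^\mM$, and $\sigma$ as a relation $\sigma^\mM$. The formula $a$ is true only at $a^\mM$. A test $\varphi?$ denotes the identity on the worlds satisfying $\varphi$, and the other program operators denote composition, union and reflexive-transitive closure. Connectives and modalities have their usual meaning.

An \emph{ABox} is a finite set of \emph{assertions} $a\at\varphi$ and $\sigma(a,b)$. These hold in $\mM$ if $\varphi$ is true at $a^\mM$ and if $(a^\mM,b^\mM)\in\sigma^\mM$, respectively. The notation $o\at\varphi$ covers both an assertion $a\at\varphi$ and a bare formula $\varphi$, and $o\at Y=\{o\at\varphi\mid\varphi\in Y\}$. Terms defined for $\varphi$ are also applied to $o\at\varphi$. The substitution of $a$ for $b$ is written $[a/b]$.

\subsection{Automaton-Modal Operators}

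A program $\alpha$ is a regular expression over its letters. Let $\Aut_\alpha$ be an equivalent finite automaton over these letters, constructed in polynomial time. As is implicit in~\cite{Ng17}, the construction is assumed to commute with substitutions of nominals; the position automaton does so. For such an automaton $A$ and a state $q$ of $A$, we allow the formulas $\dm{A,q}\varphi$ and $[A,q]\varphi$. Here $(A,q)$ denotes the union of the relations of the words accepted from~$q$.

The formulas in Table~\ref{tab} are \emph{reducible}. All others, namely $\top$, $\bot$, literals, $\dm{\sigma}\varphi$ and $[\sigma]\varphi$, are \emph{elementary}. A reducible formula is true at a world iff all members of one of its \emph{alternatives} are true there.

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|}
\hline
\text{formula} & \text{alternatives}\\
\hline
\varphi\land\psi & \{\varphi,\psi\}\\
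\varphi\lor\psi & \{\varphi\} \text{ and } \{\psi\}\\
\dm{\psi?}\varphi & \{\psi,\varphi\}\\
{[\psi?]\varphi} & \{\ovl{\psi}\} \text{ and } \{\varphi\}\\
\dm{\alpha}\varphi & \{\dm{\Aut_\alpha,q}\varphi\} \text{ for each initial } q\\
{[\alpha]\varphi} & \{[\Aut_\alpha,q]\varphi \mid q \text{ is initial}\}\\
\dm{A,q}\varphi & \{\dm{\omega}\dm{A,q'}\varphi\} \text{ for each transition } (q,\omega,q'), \text{ and } \{\varphi\} \text{ if } q \text{ is accepting}\\
{[A,q]\varphi} & \{[\omega][A,q']\varphi \mid (q,\omega,q') \text{ is a transition}\}\cup\{\varphi \mid q \text{ is accepting}\}\\
\hline
\end{array}
\]
\caption{Reducible formulas and their alternatives ($\alpha$ is compound).}\label{tab}
\end{table}

An \emph{eventuality} is a formula $\dm{A,q}\varphi$ or $\dm{\omega}\dm{A,q}\varphi$. The alternative $\{\varphi\}$ of $\dm{A,q}\varphi$ is \emph{final}. Every other alternative of an eventuality has a \emph{continuation}. For $\dm{A,q}\varphi$ this is the only member of the alternative, and for $\dm{\psi?}\dm{A,q}\varphi$ it is $\dm{A,q}\varphi$.

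\section{The Tableau Calculus}\label{sec:calc}

We restate \CH\ for an input ABox $\Gamma$ in NNF. The corrections are tagged (C1)--(C3).

\subsection{The Data Structure}

A tableau is a directed graph with a root $\nu$. Each node $v$ is a \emph{state} or a \emph{non-state}, and is \emph{complex} or \emph{simple}. It carries two sets, $\Lab(v)$ and $\Red(v)$, consisting of assertions if $v$ is complex and of formulas if $v$ is simple. A complex node also carries a map $\rho_v$ on the nominals of $\Gamma$, whose fixed points are the \emph{names} of $v$. These data are the \emph{content} of $v$ and never change. \emph{Global caching} means that a required successor is created only if no node has its content; otherwise the existing node is used. A node counts as its own descendant.

The \emph{full label} $\Full(v)$ is $\Lab(v)\cup\Red(v)$, together with all assertions $\rho_v(c)\at c$ if $v$ is complex. The node has a \emph{clash} if $\Full(v)$ contains some $o\at\bot$, or both $o\at\varphi$ and $o\at\ovl{\varphi}$. A \emph{nominal node} is a simple node whose label has a nominal as a member.

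The \emph{status} of a node is initially \emph{unexpanded}. The other values are \emph{expanded}, \emph{blocked}, \emph{incomplete}, \emph{closed} and $\textit{closed-wrt}(U)$, where $U$ is a set of complex states. To \emph{mark $v$ with $u$} is to set its status to $\textit{closed-wrt}(U\cup\{u\})$, where $U$ is its current set of marks (empty for a status of another form). A node is \emph{$u$-closed} if it is closed or marked with $u$, and \emph{$u$-open} otherwise.

\subsection{Tableau Rules}

\paragraph{Expansion rules.}
These apply to a node $v$ that has status unexpanded and is not a nominal node, and they set its status to expanded. From then on we say that $v$ \emph{has been expanded}, whatever its later status. The first four rules are for non-states. Among them, \rl{repl-nom} has priority, and \rl{form-state} is used only if no other applies. A successor has the content of $v$ except as stated.

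\begin{description}
\item[\rl{repl-nom}] If $a\at b\in\Lab(v)$ and $a\neq b$, the successor has the sets $(\Lab(v)-\{a\at b\})[a/b]$ and $\Red(v)[a/b]$ and the map $[a/b]\circ\rho_v$.
\item[\rl{static}] Choose a reducible $o\at\chi\in\Lab(v)-\Red(v)$, called \emph{principal}. For each alternative $Y$ of $\chi$ there is a successor with the sets $(\Lab(v)-\{o\at\chi\})\cup o\at Y$ and $\Red(v)\cup\{o\at\chi\}$.
\item[\rl{box}] If $a\at[\sigma]\varphi$ and $\sigma(a,b)$ are in $\Lab(v)$ and $b\at\varphi\notin\Full(v)$, the successor has the label $\Lab(v)\cup\{b\at\varphi\}$.
\item[\rl{form-state}] The successor is a state. If $v$ is simple, its $\Red$ is empty and its label is $\Lab(v)-\Red(v)$. \hfill(C3)
\item[\rl{trans}] If $v$ is a state, each $o\at\dm{\sigma}\varphi\in\Lab(v)$ yields a simple non-state successor with empty $\Red$ and the label $\{\varphi\}\cup\{\psi\mid o\at[\sigma]\psi\in\Lab(v)\}$.
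\end{description}

\paragraph{Rules for nominals.}
\begin{description}
\item[\rl{block}] A nominal node with status unexpanded becomes blocked.
\item[\rl{nominal}] Let $v$ be a nominal node with $a\in\Lab(v)$. Let $u$ be a complex state that is not incomplete and lies on a path of $u$-open nodes from $\nu$ to $v$. Put $X=a\at(\Lab(v)-\{a\})$. If $\Full(u)$ contains the complement of a member of $X$, mark $v$ with $u$. Otherwise, if $X\not\subseteq\Full(u)$, make $u$ incomplete and record $\Sug(u)=X-\Full(u)$.
\item[\rl{re-expand}] If $v$ has an incomplete successor $u$, delete the edge $(v,u)$. Give $v$ non-state successors with the labels $\Lab(v)\cup\Sug(u)$ and $\Lab(v)\cup\{\ovl{\xi}\}$, for each $\xi\in\Sug(u)$.
\end{description}

\paragraph{Closing rules.}
One of these needs the following notion.

\begin{definition}\label{def:real}\upshape
Let $u$ be a complex state that is neither closed nor incomplete. We define inductively when an eventuality $o\at\chi\in\Full(v)$ is \emph{realizable at $v$} (w.r.t.\ $u$), for $u$-open descendants $v$ of $u$. Say that an alternative $Y$ of $\chi$ \emph{succeeds at} $w$ if $w$ is $u$-open, $o\at Y\subseteq\Full(w)$, and either $Y$ is final or $o\at\chi'$ is realizable at $w$ for its continuation $\chi'$. The clauses are:
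\begin{enumerate}
\item[(R1)] $v$ has status unexpanded;
\item[(R2)] an alternative of $\chi$ succeeds at $v$;
\item[(R3)] $o\at\chi$ is principal at $v$, and an alternative $Y$ succeeds at the successor for $Y$;
\item[(R4)] $v$ is a non-state, and $o\at\chi$ is not principal at $v$ and is realizable at a successor;
\item[(R5)] $v$ is a state, $\chi=\dm{\sigma}\chi'$, and $\chi'$ is realizable at the successor for $o\at\chi$;
\item[(R6)] $a\in\Lab(v)$, and $a\at\chi$ is realizable at $u$;
\item[(R7)] $a,\chi\in\Lab(v)$ and $a\at\chi\notin\Full(u)$. \hfill(C2)
\end{enumerate}
\end{definition}

The closing rules apply to a node $v$ that is not closed.
\begin{description}
\item[\rl{clash}] If $v$ has a clash, close it.
\item[\rl{self}] If $v$ is marked with $v$, close it.
\item[\rl{event}] If $v$ is a descendant of a complex state $u$ that is neither closed nor incomplete, and an eventuality in $\Full(v)$ is not realizable at $v$ w.r.t.\ $u$, mark $v$ with $u$.
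\item[\rl{or}] Let $v$ be a non-state that has been expanded, marked or not~(C1). If all its successors are closed, close it. Otherwise, if all are $u$-closed, mark it with $u$.
\item[\rl{and}] Let $v$ be a state that has been expanded and is not incomplete. If a successor is closed, close $v$. Otherwise, if a successor is marked with $u$, mark $v$ with $u$.
\end{description}

Three facts are visible from the rules. A closed node stays closed, and an incomplete state can only become closed. A $u$-closed node stays $u$-closed unless it becomes incomplete. A node whose status is neither unexpanded nor closed is a nominal node or has been expanded.

\paragraph{Comparison with \cite{Ng17}.}
The corrections are these:
\begin{enumerate}
\item[(C1)] In~\cite{Ng17}, \rl{or} is disabled at a node as soon as the node is marked.
\item[(C2)] In~\cite{Ng17}, clause (R7) is absent.
\item[(C3)] In~\cite{Ng17}, a simple state receives all of $\Lab(v)$.
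\end{enumerate}
The other differences are in presentation. Clauses (R2)--(R6) are conditions 2(a--c), 2(d--f), 2(g), 2(h) and 2(i) of Definition~3.2 there. We compute the new map in \rl{repl-nom} before consulting the cache, as global caching requires. We split the rules \rl{close} and \rl{nominal} of~\cite{Ng17} into single status changes, which permits more runs and leaves the stopping condition unchanged. The optional optimizations in its footnotes are not considered.

\subsection{Checking Satisfiability}

A \emph{run} starts with a complex non-state $\nu$ such that $\Lab(\nu)=\Gamma$, $\Red(\nu)=\emptyset$ and $\rho_\nu$ is the identity. It applies rules in any order until $\nu$ is closed or no rule can change the graph. The result is a \emph{tableau for $\Gamma$}.

\begin{theorem}[Soundness and Completeness]\label{thm:main}
For every ABox $\Gamma$ in NNF and every tableau for $\Gamma$, the root is closed iff $\Gamma$ is unsatisfiable.
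\end{theorem}

The two directions are Corollaries~\ref{cor:sound} and~\ref{cor:complete}. Together with Corollary~\ref{cor:time}, they give:

\begin{corollary}
Every run decides the satisfiability of $\Gamma$ in exponential time.
\end{corollary}

\section{Illustrative Examples}\label{sec:ex}

Each of the first three runs is legal in~\cite{Ng17}, and remains legal if only the other two corrections are made. For a one-state automaton $A$ we write $\dm{A}$ for $\dm{A,q}$.

\begin{example}[without C1]
The ABox $\{a\at\lnot p,\ a\at\dm{\sigma}a,\ a\at[\sigma]p\}$ is unsatisfiable. The root has one successor, a state $u$, whose successor has the label $\{a,p\}$. Rule \rl{nominal} marks this last node with $u$. Propagate the mark to $u$ and to $\nu$, and then close $u$ by \rl{self}. Since $\nu$ is marked, \rl{or} is disabled there, and the run ends with $\nu$ not closed.
\end{example}

\begin{example}[without C2]
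The ABox $\{a\at(\dm{\sigma}\bot\lor r),\ a\at\dm{\sigma;a?}p\}$ is satisfiable in one reflexive world. Let $A=\Aut_{\sigma;a?}$ have the transitions $(0,\sigma,1)$ and $(1,a?,2)$. We obtain two complex states containing $a\at\dm{\sigma}\dm{A,1}p$, namely $u_1$ with $a\at\dm{\sigma}\bot$ and $u_2$ with $a\at r$. Expand $u_1$ and close it through its successor $\{\bot\}$. Expand its other successor $w$, with the label $\{\dm{A,1}p\}$, down to the node $\{a,\dm{A,2}p\}$, and block that node. Now expand $u_2$, which is connected to the cached node $w$. As $a\at\dm{A,2}p\notin\Full(u_2)$, the eventuality of $u_2$ is not realizable. Applying \rl{event} before \rl{nominal} closes $u_2$ and then the root.
\end{example}

\begin{example}[without C3]
Let $\varphi=p\land r$, and let $A=\Aut_{\sigma^*}$ have one state. The ABox
\[\{a\at\lnot p,\ \ a\at\dm{\sigma^*}\varphi,\ \ a\at[\sigma]\dm{\sigma^*}\varphi,\ \ a\at[\sigma][\sigma]\bot\}\]
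is satisfiable: give $a$ one successor, which satisfies $\varphi$ and has no successors. The branch with $a\at\varphi$ clashes. The other leads to a state $u$ whose successor has the label $\{\dm{A}\varphi,\dm{\sigma^*}\varphi,[\sigma]\bot\}$. Reduce $\dm{A}\varphi$ first. The branch with $\dm{\sigma}\dm{A}\varphi$ is closed because of $[\sigma]\bot$. On the branch with $\varphi$, reducing $\dm{\sigma^*}\varphi$ puts $\dm{A}\varphi$ back into the label, and we reach a state with the full label $\{p,r,\dm{A}\varphi,[\sigma]\bot\}$. Since $\varphi$ is absent, $\dm{A}\varphi$ is not realizable there. The resulting mark propagates to $u$, so $u$ and then the root are closed.
\end{example}

The last example explains the form of our soundness invariant.

\begin{example}\label{ex:loop}
Let $\Gamma=\{a\at\dm{(\top?)^*}p\}$, with a one-state automaton $A$. Choosing the non-final alternative of $\dm{A}p$ leads to a complex state with the label $\{a\at\top,\ a\at\dm{A}p\}$. Its full label is satisfiable. Yet the state is closed, with or without the corrections, because (R2) only runs in a circle. So satisfiable complex states can be closed, contrary to Lemma~5.7 of~\cite{Ng17}.
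\end{example}

\section{Proofs}\label{sec:proofs}

Fix $\Gamma$ and a run for it.

\subsection{Complexity Analysis}

Let $\cl(\Gamma)$ be the least set that contains $\Gamma$ and the formulas asserted in $\Gamma$, and is closed under the following operations on formulas: taking the complement, taking a member of an alternative, removing a leading $\dm{\sigma}$ or $[\sigma]$, and prefixing a nominal of $\Gamma$ to form an assertion.

Up to complement, each formula in $\cl(\Gamma)$ is a subformula of $\Gamma$ (possibly inside a test) or has the form $\dm{A,q}\varphi$ or $\dm{\omega}\dm{A,q}\varphi$. In the latter cases $A$ and $\varphi$ come from one modal subformula of $\Gamma$, and $\omega$ is a letter of $A$. Hence $\cl(\Gamma)$ has polynomial size.

\begin{lemma}\label{lem:basic}
The following hold throughout the run.
\begin{enumerate}
\item[(a)] Let $v$ be complex, and let $w$ be $v$ or, if $v$ is a state, any descendant of $v$. Then $\Lab(w)\cup\Red(w)\subseteq\rho_v(\cl(\Gamma))$. The map $\rho_v$ is idempotent, so only names of $v$ occur in these sets.
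\item[(b)] If $w$ is a successor of a non-state $v$ and is not a simple state, then $\Full(v)\subseteq\Full(w)$, except that for \rl{repl-nom} we have $\Full(v)[a/b]\subseteq\Full(w)$.
\item[(c)] Every member of $\Red(v)$ is reducible and has an alternative included in $\Full(v)$. If $v$ is complex, then $\rho_v(\Gamma)\subseteq\Full(v)$.
\item[(d)] If $v$ is a state, every reducible member of $\Full(v)$ is in $\Red(v)$.
\item[(e)] No cycle consists of non-states only.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on the run. Rule \rl{repl-nom} replaces one name by another, in both sets and in $\rho_v$. The other rules add only items obtained by the closure operations, and these commute with substitutions. In particular, $\Sug(u)$ is formed from formulas of a descendant of $u$.

(b) A principal formula moves to $\Red$. Under $[a/b]$, the dropped assertion $a\at b$ and the assertion $b\at b$ become $a\at a\in\Full(w)$, and $\rho_v(c)\at c$ becomes $\rho_w(c)\at c$ for $c\neq b$. Nothing else is removed.

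(c) This holds at the root and whenever a simple node has empty $\Red$. It is preserved by (b) and the form of \rl{static}.

(d) Rule \rl{form-state} is used only when \rl{static} does not apply. For simple states we also use (C3).

(e) Along an edge between non-states, either the number of names drops, or it is unchanged and $|\Red|+|\Full|$ grows. For \rl{re-expand}, note that neither the members of $\Sug(u)$ nor their complements are in $\Full(u)=\Full(v)$. \qed
\end{proof}

\begin{corollary}\label{cor:time}
The run ends within time exponential in the size of $\Gamma$.
\end{corollary}

\begin{proof}
Every simple node descends from a complex state. By Lemma~\ref{lem:basic}(a), a node is therefore determined by its kind, a map $\rho$ on the nominals of $\Gamma$, and two subsets of $\rho(\cl(\Gamma))$. So the number $N$ of nodes is at most exponential. Each node is expanded, re-expanded, blocked, made incomplete and closed at most once, and receives each mark at most once. Thus there are $O(N^2)$ steps. A step takes time polynomial in $N$ and the size of $\Gamma$, since realizability w.r.t.\ $u$ is a least fixed point over pairs of a node and an eventuality. \qed
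\end{proof}

\subsection{Soundness}

Let $\mM$ be any model of $\Gamma$. We rank the eventualities true at a world $z$. Let $\rk(z,\dm{A,q}\varphi)$ be twice the least length of a word that is accepted from $q$ and leads from $z$ to a world satisfying $\varphi$. Let $\rk(z,\dm{\omega}\dm{A,q}\varphi)$ be one more than the least $\rk(z',\dm{A,q}\varphi)$ over the $\omega$-successors $z'$ of $z$ that satisfy $\dm{A,q}\varphi$.

An alternative of $\chi$ is \emph{good at $z$} if its members are true at $z$ and its continuation, if it has one, has smaller rank at $z$ than $\chi$. Every reducible formula true at $z$ has a good alternative there. For $\dm{A,q}\varphi$, take the first transition on a shortest word, or the final alternative if that word is empty. The other cases are immediate.

\begin{definition}\upshape
A simple node $v$ is \emph{faithful at $z$} if $\Full(v)$ is true at $z$ and each $\chi\in\Red(v)$ has an alternative $Y\subseteq\Full(v)$ that is good at $z$. It is \emph{faithful} if this holds for some $z$. A complex node $v$ is \emph{faithful} if $\Full(v)$ holds in $\mM$ and each $a\at\chi\in\Red(v)$ has an alternative $Y$ that is good at $a^\mM$, with $a\at Y\subseteq\Full(v)$.
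\end{definition}

Faithfulness depends only on the content of a node, so caching and the order of the rules do not affect it.

\begin{lemma}\label{lem:succ}
At every moment, a faithful non-state that has been expanded has a faithful successor (at the same world, if it is simple), and all successors of a faithful state are faithful.
\end{lemma}

\begin{proof}
For \rl{static}, take the successor for a good alternative. For \rl{repl-nom}, we have $a^\mM=b^\mM$, so $[a/b]$ changes neither truth nor ranks, and Lemma~\ref{lem:basic}(b) applies. Rule \rl{box} adds a true assertion, and \rl{form-state} adds nothing. For \rl{re-expand}, either all of $\Sug(u)$ is true or the complement of some member is. For \rl{trans}, the successor for $o\at\dm{\sigma}\varphi$ is faithful at every $\sigma$-successor satisfying $\varphi$ of the world in question. \qed
\end{proof}

\begin{lemma}\label{lem:real}
Suppose that, at some moment, $u$ is a faithful complex state that is not incomplete, and all faithful nodes are $u$-open. Then every eventuality $o\at\chi$ in the full label of a faithful descendant $v$ of $u$ is realizable at $v$ w.r.t.\ $u$.
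\end{lemma}

\begin{proof}
If $v=u$, let $z=o^\mM$. Otherwise $v$ is simple; let $z$ be any world at which it is faithful. By Lemma~\ref{lem:basic}(e), we can order the descendants of $u$ so that $u$ is first and each non-state comes after its successors. We use induction on $\rk(z,\chi)$ and, for equal ranks, on this order.

If $v$ has status unexpanded, (R1) applies. If $o\at\chi\in\Red(v)$, a good alternative is present. It succeeds at $v$ by induction on the rank, so (R2) applies. Otherwise $o\at\chi\in\Lab(v)-\Red(v)$, and three cases remain.
\begin{itemize}
\item \emph{$v$ is a state that has been expanded.} By Lemma~\ref{lem:basic}(d), $\chi=\dm{\sigma}\chi'$. Some $\sigma$-successor $z'$ of $z$ satisfies $\chi'$ with smaller rank. The successor of $v$ for $o\at\chi$ is faithful at $z'$, so (R5) applies.
\item \emph{$v$ is a nominal node,} say $a\in\Lab(v)$. Then $z=a^\mM$. If $a\at\chi\notin\Full(u)$, then (R7) applies. Otherwise (R6) applies, because the rank is the same and $u$ precedes $v$.
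\item \emph{$v$ is a non-state that has been expanded.} If $\chi$ is principal, the successor for a good alternative is faithful at $z$. That alternative succeeds there by induction on the rank, so (R3) applies. If not, a successor faithful at $z$ still contains $\chi$ and precedes $v$, so (R4) applies. \qed
\end{itemize}
\end{proof}

\begin{corollary}[Soundness]\label{cor:sound}
If $\Gamma$ is satisfiable, then $\nu$ is never closed.
\end{corollary}

\begin{proof}
The root is faithful, so it suffices to prove this invariant: \emph{no faithful node is closed or marked with a faithful complex state.} Consider a first step that violates it, at a node $v$. The step is not \rl{clash}, since $\Full(v)$ is satisfiable. It is not \rl{self}, by the invariant before the step. It is not \rl{or} or \rl{and}, by Lemma~\ref{lem:succ}, and not \rl{event}, by Lemma~\ref{lem:real}. In \rl{nominal}, $v$ is faithful at $a^\mM$, so $X$ holds in $\mM$. As $\Full(u)$ holds too, it contains no complement of a member of $X$. No other rule closes or marks a node. \qed
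\end{proof}

\subsection{Completeness}

Suppose that the run has ended and $\nu$ is not closed. Then no rule can change the graph. In particular, no node has status unexpanded, and every node with a clash is closed. The empty ABox is satisfiable, so assume $\Gamma\neq\emptyset$.

\begin{lemma}\label{lem:u}
There is a complex state $u$, not incomplete, with a path of $u$-open nodes from $\nu$ to $u$.
\end{lemma}

\begin{proof}
By \rl{or}, each complex non-state that is not closed has a successor that is not closed. By Lemma~\ref{lem:basic}(e), following such successors from $\nu$ leads to a complex state $u$. It is not incomplete, by \rl{re-expand}, and so it never was. It is $u$-open, by \rl{self}.

Take a path from $\nu$ to $u$ that existed when $u$ was created. It still exists, since only edges into incomplete states are deleted. Going backwards, let $(v,w)$ be an edge of this path with $w$ $u$-open. Then $v$ has no clash, because $w$ would inherit it by Lemma~\ref{lem:basic}(b). So only \rl{or} could have made $v$ $u$-closed. As $w$ was always $u$-open, this would have happened before the edge $(v,w)$ existed, and hence before $u$ existed. All successors of $v$ would then have been closed, so $v$ could not have been re-expanded to acquire $w$. Thus $v$ is $u$-open. \qed
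\end{proof}

Fix such a $u$. From now on, names and realizability refer to $u$. Since \rl{repl-nom} does not apply to the label of $u$,
\begin{equation}\label{eq:nom}
a\at b\in\Full(u)\quad\text{implies}\quad\rho_u(b)=a.
\end{equation}
Call a node \emph{live} if a path of $u$-open nodes leads to it from $u$. Because no rule changes the graph, we have:
\begin{enumerate}
\item[(L1)] A live non-state is a nominal node or has a live successor, by \rl{or}. All successors of a live state are live, by \rl{and}.
\item[(L2)] Every eventuality in the full label of a live node is realizable there, by \rl{event}.
\item[(L3)] If $v$ is live and $a\in\Lab(v)$, then $a\at\Lab(v)\subseteq\Full(u)$, by \rl{nominal} and Lemma~\ref{lem:u}. By (\ref{eq:nom}) and Lemma~\ref{lem:basic}(a), the name $a$ is the only nominal in $\Lab(v)$.
\end{enumerate}

A \emph{place} is a live simple node or a name. Put $L(v)=\Full(v)$ for a node and $L(a)=\{\varphi\mid a\at\varphi\in\Full(u)\}$ for a name. A \emph{step} goes from a live simple non-state to a live successor, or from a live nominal node to its nominal. The \emph{worlds} are the live simple states and the names. By (L1) and Lemma~\ref{lem:basic}(e), every place \emph{reaches} a world in zero or more steps. A world reaches only itself. For a world $x$, let
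\[ H(x)=\bigcup\{L(s)\mid s \text{ is a place that reaches } x\}. \]

\begin{definition}\upshape
The model $\mM$ has the worlds just defined, and
\[
\begin{array}{l}
c^\mM=\rho_u(c),\qquad p^\mM=\{x\mid p\in L(x)\},\\[0.5ex]
\sigma^\mM=\{(x,y)\mid \psi\in H(y)\text{ for all }[\sigma]\psi\in L(x)\}.
\end{array}
\]
Nominals that do not occur in $\Gamma$ are interpreted arbitrarily.
\end{definition}

If $\dm{\sigma}\varphi\in L(x)$, then \rl{trans} gave $x$ (or $u$, if $x$ is a name) a successor $w$ for this formula, and $w$ is live by (L1). From the label of $w$ we get:
\begin{equation}\label{eq:trans}
\text{if $w$ reaches the world $y$, then $(x,y)\in\sigma^\mM$ and $\varphi\in H(y)$.}
\end{equation}

\begin{lemma}\label{lem:H}
Let $\chi\in H(x)$. Then $\chi\in L(s)$ for a place $s$ that reaches no world other than $x$. If $\chi$ is elementary, then $\chi\in L(x)$. If $\chi$ is reducible, it has an alternative included in $H(x)$.
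\end{lemma}

\begin{proof}
Take a sequence of steps that ends in $x$ and starts at a place containing $\chi$. Let $s$ be its last place with $\chi\in L(s)$. If $s=x$ and $\chi$ is reducible, then Lemma~\ref{lem:basic}(d) shows that $x$ is a name and $x\at\chi\in\Red(u)$, and Lemma~\ref{lem:basic}(c) gives the alternative.

If $s\neq x$, the next step loses $\chi$. By Lemma~\ref{lem:basic}(b), it goes to a simple state or to a name, so it goes to $x$ and is the only step from $s$. Such a step keeps $\Lab(s)-\Red(s)$, by \rl{form-state} or (L3). Hence $\chi\in\Red(s)$, and Lemma~\ref{lem:basic}(c) applies again. \qed
\end{proof}

\begin{lemma}\label{lem:truth}
For every world $x$, all formulas in $H(x)$ are true at $x$ in $\mM$.
\end{lemma}

\begin{proof}
We use induction on depth. Constants and literals have depth $0$. A binary connective adds $1$ to the greater depth of its arguments. A modality adds $1$, or $2$ if its program is compound, to the greatest depth among its argument and the formulas tested by its letters. Complementation preserves depth. We use Lemma~\ref{lem:H} throughout.

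\emph{Constants and literals} belong to $L(x)$, and live nodes have no clash. This settles $\top$, $\bot$, $p$ and $\lnot p$. If $b\in L(x)$, then $x$ is a name, since states are not nominal nodes, and $b^\mM=x$ by (\ref{eq:nom}). If $\lnot b\in L(x)$, then $b$ is a name by Lemma~\ref{lem:basic}(a), so $b^\mM=b$. Moreover $x\neq b$, since $b\at\lnot b$ would clash with $b\at b\in\Full(u)$.

\emph{The formulas $[\sigma]\varphi$ and $\dm{\sigma}\varphi$} are handled by the definition of $\sigma^\mM$ and by (\ref{eq:trans}). \emph{Reducible formulas other than $[A,q]\varphi$ and $\dm{A,q}\varphi$} have an alternative in $H(x)$ whose members have smaller depth. In the two remaining cases, the induction hypothesis covers $\varphi$, the formulas tested by $A$, and their complements.

\emph{Case $[A,q]\varphi$.} Let a word accepted from $q$ lead from $x$ to $y$. We show $\varphi\in H(y)$ by induction on its length, for all $q$ and $x$ with $[A,q]\varphi\in H(x)$. If the word is empty, then $\varphi\in H(x)$. Otherwise $[\omega][A,q']\varphi\in H(x)$ for the first transition $(q,\omega,q')$. If $\omega=\sigma$, then $[A,q']\varphi\in H(x')$ for the next world $x'$ on the way to $y$. If $\omega=\psi?$, then $\psi$ is true at $x$, so $\ovl{\psi}\notin H(x)$ and therefore $[A,q']\varphi\in H(x)$.

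\emph{Case $\dm{A,q}\varphi$.} Let $\chi$ range over the formulas $\dm{A,q'}\varphi$ and $\dm{\omega}\dm{A,q'}\varphi$ with $\omega$ a letter of $A$. Say that $\chi$ is realizable at a name $a$ if $a\at\chi$ is realizable at $u$. We claim:
\begin{quote}
if $\chi$ is realizable at a place $s$, then $\chi$ is true at some world that $s$ reaches.
\end{quote}
This suffices, by (L2) and the first assertion of Lemma~\ref{lem:H}. We prove the claim by induction on Definition~\ref{def:real}.
\begin{itemize}
\item (R1) does not occur, and (R7) is excluded by (L3).
\item In (R4) and (R6), $\chi$ is realizable one step further on.
\item In (R5), $s$ is a world, and we apply (\ref{eq:trans}) to the world given by the claim for $\chi'$.
\item In (R2) and (R3), an alternative $Y$ succeeds at a place $t$ that is $s$ or one step from $s$. Choose a world $y$ reached by $t$ at which the continuation is true, or any world reached by $t$ if $Y$ is final. Any other member of $Y$ is $\varphi$ or a formula tested by $A$. It lies in $L(t)\subseteq H(y)$, so it is true at $y$ by the induction on depth. Thus all of $Y$, and hence $\chi$, is true at $y$. \qed
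\end{itemize}
\end{proof}

\begin{corollary}[Completeness]\label{cor:complete}
If the run ends with $\nu$ not closed, then $\Gamma$ is satisfiable.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}(c), $\rho_u(\Gamma)\subseteq\Full(u)$. The assertions $a\at\varphi$ of $\rho_u(\Gamma)$ hold in $\mM$ by Lemma~\ref{lem:truth}. Its assertions $\sigma(a,b)$ hold by the definition of $\sigma^\mM$, because \rl{box} did not apply when $u$ was formed. Finally, $\mM$ interprets $c$ and $\rho_u(c)$ alike, so it satisfies $\Gamma$. \qed
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

After three necessary corrections, Nguyen's calculus is a sound and complete \ET\ procedure for HPDL under every order of rule application. Neither half of the proof needs a strategy. Soundness rests on a property of node contents, and completeness rests on the fact that no rule can change the final graph.

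Each correction has a specific role. (C1) makes \rl{or} available at marked nodes, which gives Lemma~\ref{lem:u} and (L1). (C2) keeps \rl{event} from acting on a nominal node whose requirements have not yet been passed to the complex state. (C3) gives Lemma~\ref{lem:basic}(d) for simple states. We have not examined the implementation reported in~\cite{Ng17}, and our examples make no claim about it.

\end{document}
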